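\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bH}{\vec H}
\newcommand{\hA}{\widehat A}
\newcommand{\hB}{\widehat B}

\begin{document}

\title[Tensorial pinching by blow-up]{Tensorial pinching by blow-up in higher codimension mean curvature flow}
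\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chow recently found two tensorial curvature conditions which are preserved by mean curvature flow in dimensions at least ten and in any codimension. The first leads to a round point, and the second to canonical neighborhoods. We give a shorter proof of both theorems. The cones are never deformed. Instead, the inequality which preserves them is applied a second time, on a blow-up limit. The canonical neighborhoods are then obtained by elementary convex geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about singularities of mean curvature flow rests on curvature inequalities that the flow preserves. For hypersurfaces, convexity leads to round points by Huisken's theorem \cite{Huisken}, and two-convexity leads to necks and caps by the work of Huisken and Sinestrari \cite{HS}.

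In higher codimension, Andrews and Baker \cite{AB} showed that $|A|^2\le cH^2$ is preserved for $c\le\frac4{3n}$, and obtained round points when, in addition, $c\le\frac1{n-1}$. Within the preserved range, Nguyen \cite{Nguyen} proved cylindrical estimates and Lynch and Nguyen \cite{LN} proved convexity estimates. Naff proved a planarity estimate \cite{NaffPlanarity}, later extended by Lynch \cite{Lynch}, and a canonical neighborhood theorem \cite{NaffCanonical}. A further extension of the Andrews--Baker theorem is due to Nguyen and Vogiatzi \cite{NV}.

Chow \cite{Chow} went beyond the constant $\frac4{3n}$ by imposing conditions on the whole tensor $A$. Let $B=A^\circ$ be the traceless second fundamental form, with components $B_\alpha$ in an orthonormal normal frame. For a matrix $U$, put $U^{[2]}(v\wedge w)=Uv\wedge w+v\wedge Uw$. Consider the following operators on $\R^n$ and on $\Lambda^2\R^n$:
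\[
 L_1(B)=n\sum_\alpha B_\alpha^2,\qquad
 L_2(B)=m\sum_\alpha\Bigl((n-4)(B_\alpha^2)^{[2]}+2(B_\alpha^{[2]})^2\Bigr),\qquad m=\frac{n-1}{2(2n-1)}.
\]
Chow's cones, with his second inequality multiplied by $m$, are
\[
 \cC_i=\bigl\{A:\ |B|^2\Id+L_i(B)\le c_iH^2\Id\bigr\},\qquad
 c_1=\frac1{n-1},\qquad c_2=\frac{n+1}{(n-2)(2n-1)}.
\]
In this paper we reprove the two main theorems of \cite{Chow}. In both, $M$ is a closed connected manifold of dimension $n\ge10$, and $F:M\times[0,T)\to\R^{n+q}$ is a maximal smooth mean curvature flow of immersions.

\begin{mainthm}[Chow]\label{thm:A}
If $A\in\cC_1$ at time zero, then:
\begin{enumerate}[label=(\roman*)]
\item $A\in\cC_1$ on $M\times[0,T)$.
\item $A\in\Int\cC_1$ and $H>0$ on $M\times(0,T)$.
\item For some $x_*\in\R^{n+q}$, the immersions $(T-t)^{-1/2}(F(\cdot,t)-x_*)$ tend smoothly to an embedded round sphere as $t\uparrow T$, up to reparametrization. Hence $M$ is diffeomorphic to $S^n$.
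\end{enumerate}
\end{mainthm}

Following \cite[Definition~2.2]{NaffCanonical}, an \emph{ancient model solution} is a complete, connected, nonflat ancient flow in an affine $(n+1)$-plane which is uniformly two-convex and noncollapsed. Closeness to a model is measured after parabolic rescaling and reparametrization, as in \cite[Definition~2.5]{NaffCanonical}. We obtain it in every $C^k$ norm.

\begin{mainthm}[Chow]\label{thm:B}
If $A\in\cC_2$ at time zero, then:
\begin{enumerate}[label=(\roman*)]
\item $A\in\cC_2$ on $M\times[0,T)$.
\item $A\in\Int\cC_2$ and $H>0$ on $M\times(0,T)$.
\item Given $\varepsilon_0,K_0>0$, there is $\widehat r=\widehat r(F(\cdot,0),\varepsilon_0,K_0)>0$ with the following property. Whenever $Q_0=H(p_0,t_0)\ge\widehat r^{-1}$, the flow on $B_{g(t_0)}(p_0,K_0Q_0^{-1})\times[t_0-K_0Q_0^{-2},t_0]$ is $\varepsilon_0$-close to an ancient model solution.
\end{enumerate}
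\end{mainthm}

The central step in \cite{Chow} is a planarity estimate for flows in either cone. It is proved by deforming the cones nonlinearly and intersecting infinitely many preserved sets. Our main observation is that this step can be omitted. Write the cone condition as $f\le c_iH^2$. The inequality which preserves it is strict unless the submanifold is a cylinder $S^{n-k}\times\R^k$. Hence a blow-up limit on which $f/H^2$ is largest is such a cylinder, and to see this we need no prior information about its codimension. For $\cC_1$ this gives $k=0$, so the flow eventually satisfies the Andrews--Baker condition. For $\cC_2$ it gives $k\le1$. All limits are then so strongly pinched that planarity follows from one short calculation.

Two other parts of the proof also become shorter. In the algebraic estimate, a change of normal frame disposes of the mixed terms for $\cC_1$, and the estimate for $\cC_2$ is reduced to three linear inequalities. In the canonical neighborhood theorem, we prove directly that limits are complete and ancient, using the concavity of the width of a convex set and comparison with spheres. We need no induction on the curvature scale, Harnack inequality, structure theory of ancient solutions, or uniqueness of tangent flows.

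No result of \cite{Chow} is used, but Section~\ref{sec:cones} owes much to that paper. The form of Proposition~\ref{prop:algebra}, the two commutator estimates for $\cC_1$, the comparison with $e_1\wedge e_2$ in Lemma~\ref{lem:entries}, and the method of Lemma~\ref{lem:S} are Chow's. The derivative estimates follow \cite{HS,Nguyen,Chow}. The use of the strong maximum principle on an extremal limit comes from White \cite{White} and Haslhofer and Kleiner \cite{HK}. It appears in higher codimension in \cite{Nguyen}, and Chow applies it to $|A|^2/H^2$ once the codimension has been reduced. The quotient in Lemma~\ref{lem:planar} is Naff's \cite{NaffPlanarity}. In Proposition~\ref{prop:convex}, the convexity of caps is classical (compare \cite{TW}), the gradient lines are used as in \cite[Theorem~7.14]{HS}, and the principle that a convex hypersurface has no arbitrarily thin necks is familiar from \cite{BC}. Noncollapsing of the limits also follows from \cite{NaffModels}; see also \cite{BLL}.

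\section{Evolution equations and maximum principles}

\subsection{Notation}
Throughout, $n\ge10$, $\bH=\tr A$, $H=|\bH|$, and $\square=\partial_t-\Delta$. Choose an orthonormal normal frame with $\bH=H\nu_1$; any frame will do if $H=0$. Put $\nu=\nu_1$, $h=A_1$, and $\hA=A-h\otimes\nu$. By \cite{AB}, we have $(\nabla_t-\Delta)A=\Q(A)$ for a metric connection $\nabla_t$, where
\[
 \Q(A)_\alpha=\sum_\beta\bigl(\tr(A_\alpha A_\beta)A_\beta+[A_\beta,[A_\beta,A_\alpha]]\bigr).
\]
Substituting $h=B_1+\frac Hn\Id$ gives
\begin{equation}\label{eq:Q}
 \tr\Q(A)=H\sum_\alpha\tr(hA_\alpha)\nu_\alpha,\qquad
 \Q(A)^\circ=\Q(B)+\frac{H^2}nB_1\otimes\nu .
\end{equation}
The Codazzi equation implies $|\nabla\bH|^2\le\frac{n+2}3|\nabla A|^2$ \cite[Proposition~6]{AB}. Since $|\nabla A|^2=|\nabla B|^2+\frac1n|\nabla\bH|^2$, it follows that
\begin{equation}\label{eq:kato}
 |\nabla\bH|^2\le\frac{n(n+2)}{2(n-1)}|\nabla B|^2\le\frac{2n}3|\nabla B|^2 .
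\end{equation}
We write $|U|^2=\tr(U^TU)$, and $\|U\|$ for the operator norm. Set
\[
 \sigma_{\alpha\beta}=\tr(B_\alpha B_\beta),\qquad \omega_{\alpha\beta}=[B_\alpha,B_\beta],\qquad
 R=\ip B{\Q(B)}=\sum_{\alpha,\beta}\bigl(\sigma_{\alpha\beta}^2+|\omega_{\alpha\beta}|^2\bigr).
\]
In an orthonormal eigenbasis of $B_\beta$, with eigenvalues $\lambda_k$, we have
\begin{equation}\label{eq:entrywise}
 \sigma_{\alpha\beta}^2\le|B_\beta|^2\sum_k(B_\alpha)_{kk}^2,\qquad
 |\omega_{\alpha\beta}|^2=\sum_{k\ne l}(\lambda_k-\lambda_l)^2(B_\alpha)_{kl}^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:pair}
 2\sigma_{\alpha\beta}^2+|\omega_{\alpha\beta}|^2\le2|B_\alpha|^2|B_\beta|^2 .
\end{equation}

\subsection{Maximum principles}
For a continuous function $\phi$, an inequality $\square\phi\ge\psi$ is understood in the barrier sense. That is, near each point there is a smooth $\widetilde\phi\ge\phi$ such that $\widetilde\phi=\phi$ and $\square\widetilde\phi\ge\psi$ at that point. The weak maximum principle holds with its usual proof. So does the strong maximum principle \cite[Corollary~2.4]{DaLio}: if $\phi\ge0$ and $\square\phi\ge0$ on $\Omega\times(t_1,t_0]$, with $\Omega$ connected, and $\phi$ has a zero at time $t_0$, then $\phi\equiv0$.

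\subsection{Classical results}
Besides standard existence and compactness theory, we use the following.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R:LL} (Li--Li \cite{LL}.) Any finite family of real symmetric matrices $U_\alpha$ satisfies
\[
 \sum_{\alpha,\beta}\bigl(\tr(U_\alpha U_\beta)^2+|[U_\alpha,U_\beta]|^2\bigr)\le\frac32\Bigl(\sum_\alpha|U_\alpha|^2\Bigr)^2.
\]
\item\label{R:par} (Lawson \cite{Lawson}.) A connected hypersurface of $\R^{n+1}$ with $\nabla A=0$ lies in a hyperplane or in a round cylinder $S^{n-k}\times\R^k$ with $0\le k<n$.
\item\label{R:convex} (Hadamard, Sacksteder \cite{Sacksteder}.) A complete connected immersed hypersurface of $\R^{n+1}$, $n\ge2$, with definite second fundamental form is embedded as the boundary of a closed convex set.
\item\label{R:AB} (Andrews--Baker \cite[Theorem~1]{AB}.) If $n\ge4$ and a closed connected immersion satisfies $|A|^2<\frac1{n-1}H^2$, then its mean curvature flow satisfies conclusion (iii) of Theorem~\ref{thm:A}.
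\end{enumerate}
We also note that if $H>0$, $\hA=0$, and $\nabla^\perp\nu=0$ on a connected submanifold, then $dF(TM)\oplus\R\nu$ is parallel in $\R^{n+q}$. The submanifold then lies in an affine $(n+1)$-plane.

\section{Preservation of the curvature cones}\label{sec:cones}

Fix $i\in\{1,2\}$, and write $L=L_i$ and $c=c_i$. Note that $c\le\frac1{n-1}$. For a unit element $u\in\Lambda^i\R^n$, define
\[
 P_u(B)=|B|^2+\ip{L(B)u}u,\qquad f=\max_{|u|=1}P_u(B).
\]
Then $\cC_i=\{f\le cH^2\}$. The quadratic form $P_u$ is a sum over the components $B_\alpha$, and $P_u(B)\ge|B|^2$.

\begin{proposition}\label{prop:algebra}
There is $\kappa\in(0,\frac1{nc})$ with the following property. Let $B$ be traceless, and let $u$ maximize $P_u(B)$. In any orthonormal normal frame, with $\hB=B-B_1\otimes\nu_1$, we have
\[
 \tfrac12DP_u(B)[\Q(B)]\le P_u(B)\bigl(|B_1|^2+\kappa P_u(\hB)\bigr).
\]
\end{proposition}

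For the proof, put
\[
 a=|B_1|^2,\qquad b=|\hB|^2,\qquad x=\ip{L(B_1\otimes\nu_1)u}u,\qquad y=\ip{L(\hB)u}u,
\]
and $S=\frac12\ip{DL(B)[\Q(B)]u}u$. Then $\mu=x+y$ is the largest eigenvalue of $L(B)$, with eigenvector $u$. We must show that
\begin{equation}\label{eq:goal}
 R+S\le(a+b+x+y)\bigl(a+\kappa(b+y)\bigr).
\end{equation}

\subsection{The cone \texorpdfstring{$\cC_1$}{C1}}

\begin{proof}[Proof of Proposition~\ref{prop:algebra} for $i=1$]
Take $\epsilon=\frac1{n-1}$ and $\kappa=1-\epsilon<\frac{n-1}n$. By scaling, we may assume that $\mu=n$. Then $\sum B_\alpha^2\le\Id$, $\sum B_\alpha^2u=u$, and $s:=a+b\le n$. With $\tau_{\alpha\beta}=n\ip{B_\alpha u}{B_\beta u}$, we have
\[
 a+\kappa(b+y)=\kappa(s+n)-(\kappa\tau_{11}-\epsilon\sigma_{11}).
\]
Nothing else in \eqref{eq:goal} depends on the frame. It therefore suffices to treat a frame which diagonalizes $\kappa\tau-\epsilon\sigma$, with the largest eigenvalue first. In this frame $\tau_{\alpha\beta}=\frac\epsilon\kappa\sigma_{\alpha\beta}$ for $\alpha\ne\beta$, so
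\[
 \sum_{\alpha,\beta}\sigma_{\alpha\beta}\tau_{\alpha\beta}\le ax+by+\frac\epsilon\kappa(s^2-a^2)\le na+by+\frac{2n\epsilon}\kappa b .
\]
The vectors $v_{\alpha\beta}=B_\alpha B_\beta u$ satisfy $\sum|v_{\alpha\beta}|^2\le1$ and $|v_{11}|\ge x/n$. Expanding the double commutator in $\Q$ gives
\[
 \frac1n\Bigl(S-\sum\sigma_{\alpha\beta}\tau_{\alpha\beta}\Bigr)
 =1+3\sum|v_{\alpha\beta}|^2-\sum|v_{\alpha\beta}+v_{\beta\alpha}|^2\le4-4|v_{11}|^2\le\frac{8y}n .
\]
By \eqref{eq:pair} and $|\omega_{\alpha\beta}|\le2|B_\alpha B_\beta|$,
\[
 R\le s^2+\frac12\sum|\omega_{\alpha\beta}|^2\le s^2+4\sum_\alpha\sum_{\beta>1}|B_\alpha B_\beta|^2\le s^2+4b .
\]
The right side of \eqref{eq:goal} is $(s+n)(s-\epsilon b+\kappa y)\ge s^2+ns-2n\epsilon b+\kappa(b+n)y$. Since $y\le n$, it exceeds $R+S$ by at least
\[
 \bigl(n-4-n\epsilon(3+2/\kappa)\bigr)b+(\kappa n-8)y .
\]
Both coefficients are positive, because $n\epsilon\le\frac{10}9$ and $\kappa\ge\frac89$.
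\end{proof}

\subsection{The cone \texorpdfstring{$\cC_2$}{C2}}
Here $m\ge\frac9{38}$. In any orthonormal basis of $\R^n$, the diagonal entry of $L(B)$ at $e_k\wedge e_l$ is
\begin{equation}\label{eq:diag}
\begin{aligned}
 L_{kl}(B)=m\sum_\alpha\Bigl(&(n-4)\bigl(|B_\alpha e_k|^2+|B_\alpha e_l|^2\bigr)+2\bigl((B_\alpha)_{kk}+(B_\alpha)_{ll}\bigr)^2\\
 &+2\sum_{j\ne k,l}\bigl((B_\alpha)_{kj}^2+(B_\alpha)_{lj}^2\bigr)\Bigr).
\end{aligned}
\end{equation}
Since $B$ is traceless, summation over $l$ gives
\begin{equation}\label{eq:row}
 (n-2)|B|^2+n(n-4)\sum_\alpha|B_\alpha e_k|^2=\frac1m\sum_{l\ne k}L_{kl}(B)\le\frac{n-1}m\,\mu .
\end{equation}
Summing also over $k$, we obtain
\begin{equation}\label{eq:trace}
 a+b\le\frac{2n-1}{n-3}\,\mu\le\frac{19}7\mu .
\end{equation}
Put $w=\sum_{\alpha>1}(\sigma_{1\alpha}^2+|\omega_{1\alpha}|^2)$.

\begin{lemma}\label{lem:entries}
There is a decomposition $b=b_0+b_1+b_2$ into nonnegative numbers such that
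\[
 y\ge\tfrac{18}{19}b_1+\tfrac{27}{19}b_2,\qquad w\le d_0b_0+d_1b_1+d_2b_2,
\]
where $d_0=\frac87a$, $d_1=\min\{\frac{17}9a,\frac{38}{27}\mu\}$, and $d_2=\min\{2a,\frac{38}{27}\mu\}$.
\end{lemma}

\begin{proof}
Diagonalize $B_1$, with eigenvalues $\lambda_k$. Then $L(B_1\otimes\nu_1)$ is diagonal, with entries $mt_{kl}\le\mu$, where
\[
 t_{kl}=(n-2)(\lambda_k^2+\lambda_l^2)+4\lambda_k\lambda_l\ge\frac{n-4}2(\lambda_k-\lambda_l)^2 .
\]
In particular, $(\lambda_k-\lambda_l)^2\le d_2$ for all $k,l$. Order the basis so that $t_{12}$ is the largest of the $t_{kl}$ with $k\ne l$. Now $b$ is the sum of the squares of the entries of $\hB$. Let $b_2$ be the contribution of the positions $(1,2)$ and $(2,1)$. Let $b_1$ be that of the positions with exactly one index greater than $2$, and let $b_0$ be the rest. Since $x\le mt_{12}$, \eqref{eq:diag} gives
\[
 y\ge\mu-mt_{12}\ge L_{12}(\hB)\ge m\Bigl(\frac{n-2}2b_1+(n-4)b_2\Bigr).
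\]
This proves the first inequality.

By \eqref{eq:entrywise}, it remains to estimate $(\lambda_k-\lambda_l)^2$ at the positions counted in $b_0$ and $b_1$. Let $k,l>2$ be distinct. We apply Bessel's inequality to $(\lambda_3,\dots,\lambda_n)$ and use $\tr B_1=0$ and $t_{12}\ge t_{kl}$. This gives
\[
 a\ge\lambda_1^2+\lambda_2^2+\frac{(\lambda_1+\lambda_2)^2}{n-2}+\frac{(\lambda_k-\lambda_l)^2}2
 \ge\frac{t_{12}}{n-2}+\frac{(\lambda_k-\lambda_l)^2}2\ge\frac{n-3}{n-2}(\lambda_k-\lambda_l)^2,
\]
so $(\lambda_k-\lambda_l)^2\le d_0$. Next, for $l>2$, the inequality $t_{1l}\le t_{12}$ says that $|\lambda_l+\frac2{n-2}\lambda_1|\le|\lambda_2+\frac2{n-2}\lambda_1|$. Hence $|\lambda_l|\le|\lambda_2|+\frac12|\lambda_1|$, and
\[
 (\lambda_1-\lambda_l)^2\le\tfrac1{81}\bigl(10|\lambda_1|+2|\lambda_2|+7|\lambda_l|\bigr)^2\le\tfrac{17}9a .
\]
The same holds with the indices $1$ and $2$ exchanged.
\end{proof}

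\begin{lemma}\label{lem:S}
We have $S\le ax+2by+2\sqrt{xy\,(\frac65w+\frac85ab)}$.
\end{lemma}

\begin{proof}
Embed $\Lambda^2\R^n$ isometrically in $\R^n\otimes\R^n$ as the skew tensors. Then $\ip{U^{[2]}u}u=2\ip{(U\otimes\Id)u}u$ for every matrix $U$. The linear map $\rho(U)=(U\otimes\Id)\oplus U^{[2]}$ preserves commutators and transposes. Set
\[
 \rho_\alpha=\rho(B_\alpha),\qquad \widetilde u=\sqrt{2m}\,\bigl(\sqrt{n-4}\,u,\ u\bigr),\qquad X_\alpha=\rho_\alpha\widetilde u .
\]
Then $|X_1|^2=x$, $\sum_{\alpha>1}|X_\alpha|^2=y$, and $S=\sum_\alpha\ip{X_\alpha}{\rho(\Q(B)_\alpha)\widetilde u}$. Expanding both sides shows that
\[
 \sum_{\alpha,\beta}\rho_\alpha[\rho_\beta,[\rho_\beta,\rho_\alpha]]
 =2\sum_{\alpha,\beta}\rho_\alpha[\rho_\alpha,\rho_\beta]\rho_\beta-\frac12\sum_{\alpha,\beta}[\rho_\beta,[\rho_\beta,\rho_\alpha^2]].
\]
The quadratic form of the last sum, evaluated at $\widetilde u$, equals
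\[
 \sum_\beta\bigl\langle[B_\beta^{[2]},[B_\beta^{[2]},L(B)]]u,u\bigr\rangle
 =2\sum_\beta\bigl\langle(\mu-L(B))B_\beta^{[2]}u,B_\beta^{[2]}u\bigr\rangle\ge0 .
\]
Therefore
\begin{equation}\label{eq:S}
 S\le\sum_{\alpha,\beta}\bigl\langle X_\alpha,(\sigma_{\alpha\beta}+2\rho(\omega_{\alpha\beta}))X_\beta\bigr\rangle .
\end{equation}
Choose an eigenbasis $e_k$ of $B_\beta$, with eigenvalues $\lambda_k$, and let $\xi_k$ be the part of $B_\alpha e_k$ orthogonal to $e_k$. Then $\omega_{\alpha\beta}=\sum_k\lambda_k(\xi_ke_k^T-e_k\xi_k^T)$. Each bracket generates a plane rotation, so its image under $\rho$ has operator norm $|\xi_k|$. Thus $\|\rho(\omega_{\alpha\beta})\|^2\le|B_\beta|^2\sum_k|\xi_k|^2$. Since $\rho(\omega_{\alpha\beta})$ is skew, \eqref{eq:entrywise} gives
\begin{equation}\label{eq:op}
 \|\sigma_{\alpha\beta}+2\rho(\omega_{\alpha\beta})\|^2=\sigma_{\alpha\beta}^2+4\|\rho(\omega_{\alpha\beta})\|^2\le4|B_\alpha|^2|B_\beta|^2 .
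\end{equation}
By Cauchy--Schwarz, the terms of \eqref{eq:S} with $\alpha,\beta>1$ contribute at most $2by$. The term $\alpha=\beta=1$ is $ax$. The remaining terms contribute at most $2\sqrt{yW}$, where $W=\sum_{\alpha>1}|(\sigma_{\alpha1}+2\rho(\omega_{\alpha1}))X_1|^2$.

Write $x=x'+x''$ according to the two components of $X_1$. Since $|B_1^{[2]}u|\le2|(B_1\otimes\Id)u|$, we have $x''\le\frac4nx\le\frac25x$. We use $\|\omega_{\alpha1}\|^2\le\frac12|\omega_{\alpha1}|^2$ on the first component and \eqref{eq:op} on the second. As $w\le2ab$ by \eqref{eq:pair}, this gives
\[
 W\le2wx'+4abx''\le\bigl(\tfrac65w+\tfrac85ab\bigr)x .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra} for $i=2$]
Take $\kappa=1.381$, which is less than $\frac{76}{55}\le\frac1{nc_2}$. By \ref{R:LL}, $R\le a^2+2w+\frac32b^2$. By Lemma~\ref{lem:entries},
\[
 \tfrac65w+\tfrac85ab\le aZ,\qquad Z=\tfrac{104}{35}b_0+\tfrac{58}{15}b_1+4b_2 .
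\]
Put $J=0.07(a+5x)$. Since $(10a+x)(a+5x)\ge65ax$, we have $0.22(10a+x)J\ge ax$. Lemma~\ref{lem:S} and the arithmetic--geometric mean inequality now give
\[
 S\le ax+2by+0.22(10a+x)y+JZ .
\]
After expanding the right side of \eqref{eq:goal}, we see that it suffices to prove $2w+JZ\le bE+yE'$, where
\[
 E=2.381a+1.381x+0.5y-0.119b,\qquad E'=0.181a+1.161x+1.381y+0.262b .
\]
We apply Lemma~\ref{lem:entries} and compare the coefficients of $b_0,b_1,b_2$. This leaves three linear inequalities:
\begin{alignat*}{2}
 2d_0+\tfrac{104}{35}J&\le2.5a+1.04x&&\le E,\\
 2d_1+\tfrac{58}{15}J&\le2.54a+2.48x+1.13y&&\le E+\tfrac{18}{19}E',\\
 2d_2+4J&\le2.28a+2.81x+1.41y&&\le E+\tfrac{27}{19}E'.
\end{alignat*}
On the left, we bound each minimum by a weighted mean: $d_1\le\frac{17}{15}a+\frac{76}{135}(x+y)$ and $d_2\le a+\frac{19}{27}(x+y)$. On the right of the first line, we use $0.119b\le0.323(x+y)-0.119a$, which is \eqref{eq:trace}. Each inequality then holds coefficient by coefficient.
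\end{proof}

\begin{remark}
Some care with the constants is unavoidable, because the proposition fails for $i=2$ and $n=9$. Take $B_1=e_1e_1^T-e_2e_2^T$ and $B_2=\epsilon(e_1e_2^T+e_2e_1^T)$, and let $\epsilon\to0$. Then \eqref{eq:goal} forces $\kappa(1+m(n-4))\ge3$, whereas for $n=9$ the left side is less than $\frac{259}{90}$.
\end{remark}

\subsection{Preservation and rigidity}

\begin{proposition}\label{prop:pde}
There are constants $C,\chi>0$, depending only on $n$, such that for $0\le\gamma\le c$ the function $\phi=\gamma H^2-f$ satisfies
\[
 \square\phi\ge C|A|^2\min\{\phi,0\}+\chi\bigl(|\nabla A|^2+H^2|\hA|^2\bigr)
\]
along every mean curvature flow.
\end{proposition}

\begin{proof}
At a given point, choose $u$ with $P_u(B)=f$. Extend it by parallel transport, first in time and then along radial geodesics, so that $\nabla_tu$, $\nabla u$, and $\Delta u$ vanish at the point. Then $\widetilde\phi=\gamma H^2-P_u(B)$ is a barrier for $\phi$. Since $|h|^2=|B_1|^2+H^2/n$, equation \eqref{eq:Q} and Proposition~\ref{prop:algebra} give
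\[
 \tfrac12\square H^2=|h|^2H^2-|\nabla\bH|^2,\qquad
 \tfrac12\square P_u(B)\le|h|^2f+\Bigl(\kappa f-\frac{H^2}n\Bigr)P_u(\hA)-|\nabla B|^2 .
\]
Hence
\[
 \tfrac12\square\widetilde\phi\ge\bigl(|h|^2+\kappa P_u(\hA)\bigr)\phi+\Bigl(\frac1n-\kappa\gamma\Bigr)H^2P_u(\hA)+|\nabla B|^2-\gamma|\nabla\bH|^2 .
\]
The claim follows from $\kappa c<\frac1n$, \eqref{eq:kato}, and $\frac{2n}3c\le\frac{20}{27}$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $N$ be connected, and let $F$ be a mean curvature flow defined near $N\times\{t_0\}$ in $N\times(-\infty,t_0]$. Suppose that $f\le\gamma H^2$ for some $\gamma\in[0,c]$, with equality at some point at time $t_0$. Then $F(\cdot,t_0)$ is a local isometry into an $n$-plane or into a round cylinder $S^{n-k}\times\R^k$.
\end{corollary}

\begin{proof}
By the strong maximum principle, $\phi(\cdot,t_0)\equiv0$. Each barrier at time $t_0$ therefore has a minimum at its point of contact, so $\nabla A=0$ and $H\hA=0$ at that time. If the constant $H$ is zero, then $f=0$ and $A=0$. Otherwise $\hA=0$ and $\nabla^\perp\nu=0$, and \ref{R:par} applies.
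\end{proof}

\begin{proof}[Proof of \textup{(i)} and \textup{(ii)} in Theorems~\ref{thm:A} and~\ref{thm:B}]
By Proposition~\ref{prop:pde} and the weak maximum principle, $f\le\gamma H^2$ is preserved for each $\gamma\in[0,c]$. The case $\gamma=c$ is (i). Suppose that $f=cH^2$ at some point at a positive time. By Corollary~\ref{cor:rigid}, the closed manifold $M$ covers a plane or a cylinder, which must therefore be a sphere. On a sphere, however, $f=0<cH^2$. Thus $f<cH^2$ for $t>0$, which implies (ii).
\end{proof}

From now on, $F$ is a flow as in Theorem~\ref{thm:A} or~\ref{thm:B}. Recall that $T<\infty$ and that $|A|$ is unbounded \cite{AB}; hence so is $H$. By compactness of $M$ and the preceding proof,
\begin{equation}\label{eq:margin}
 \sup_{M\times[T/2,T)}f/H^2<c .
\end{equation}

\subsection{Derivative estimates}

\begin{proposition}\label{prop:derivatives}
There are constants $C_k$ and $C$ such that, on $M\times[T/2,T)$,
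\[
 |\nabla^kA|\le C_kH^{k+1}\quad(k\ge0),\qquad |\nabla H^{-1}|+|\partial_tH^{-2}|\le C .
\]
\end{proposition}

\begin{proof}
We use the standard inequality \cite[Proposition~9]{AB}
\[
 \square|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2+C\sum_{k_1+k_2+k_3=k}|\nabla^{k_1}A||\nabla^{k_2}A||\nabla^{k_3}A||\nabla^kA| .
\]
The case $k=0$ of the proposition follows from $|B|^2\le\frac1{n-1}H^2$. The same bound shows that $G=\frac4{3n}H^2-|B|^2$ is comparable to $H^2$. By \eqref{eq:kato}, $\square G\ge\chi|\nabla A|^2-CG^2$ for some $\chi>0$. Moreover, $\square|\nabla A|\le CG|\nabla A|$ wherever $\nabla A\ne0$. Choose $K$ such that $|\nabla A|<KG$ at time $T/2$. At a first point of equality, we would have
\[
 0\le\square(|\nabla A|-KG)\le(2CK-\chi K^3)G^2,
\]
which is impossible for large $K$. This proves the case $k=1$, and hence $|\nabla H^2|\le CH^3$ and $|\square H^2|\le CH^4$.

Let $k\ge2$, and suppose that $v_j=|\nabla^jA|^2/H^{2j+2}$ is bounded for $j<k$. Young's inequality gives $\square v_j\le H^2(C+Cv_j-v_{j+1})$ for $j\le k$. For large $K$, the function $v=v_k+Kv_{k-1}$ then satisfies $\square v\le H^2(C'-v)$, so it is bounded. The last estimate follows from the cases $k\le2$ and the evolution equation.
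\end{proof}

\section{Pinching of blow-up limits}

Suppose that $Q_j=H(p_j,t_j)\to\infty$. Then $t_j\to T$. Consider the rescaled flows
\begin{equation}\label{eq:rescale}
 F_j(x,t)=Q_j\bigl(F(x,t_j+Q_j^{-2}t)-F(p_j,t_j)\bigr).
\end{equation}
We do not yet know that their curvature is bounded at bounded distance from $p_j$. We therefore take limits with respect to the conformal metrics $\widetilde g_j=H_j^2g_j$ at time zero.

By Proposition~\ref{prop:derivatives}, each point has a neighborhood which, at the scale $H^{-1}$, is a graph of uniform size with uniform derivative bounds. Thus the metrics $\widetilde g_j$ have uniformly bounded geometry, and $\log H_j$ is uniformly Lipschitz with respect to them. By the Cheeger--Gromov compactness theorem \cite{Hamilton}, a subsequence of $(M,\widetilde g_j,p_j)$ converges smoothly to a complete connected manifold $(N,\widetilde g,p)$. By Proposition~\ref{prop:derivatives} and the Arzel\`a--Ascoli theorem, a further subsequence of the $F_j$ converges, smoothly on compact sets, to a mean curvature flow on
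\begin{equation}\label{eq:domain}
 \bigl\{(x,t):\ x\in N,\ -\theta H(x,0)^{-2}\le t\le0\bigr\},
\end{equation}
where $\theta>0$ is a fixed constant.

We call this flow a \emph{blow-up}, and also write $N$ for its time-zero slice. A blow-up has $H>0$ and $H(p,0)=1$, and it satisfies the estimates of Proposition~\ref{prop:derivatives}. The metric $\widetilde g=H^2g$ on $N$ is complete. The construction and a diagonal argument give two further properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B:closed} Take a sequence of blow-ups with arbitrary new base points, translated to the origin and rescaled so that $H=1$ there. Then a subsequence converges to a blow-up.
\item\label{B:sup} Let $\psi$ be a continuous function of $A$ which is invariant under scaling and changes of frame. Then $\psi$ is bounded above on every blow-up by $\limsup_{H\to\infty}\psi$, taken along the original flow. Equality holds at the base point of some blow-up.
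\end{enumerate}

\begin{proposition}\label{prop:pinching}
The number $\gamma_*=\limsup_{H\to\infty}f/H^2$ is less than $c$. It is zero if $i=1$, and at most $mn/(n-1)^2$ if $i=2$.
\end{proposition}

\begin{proof}
The first claim is \eqref{eq:margin}. By \ref{B:sup} and Corollary~\ref{cor:rigid}, $\gamma_*$ is the value of $f$ on a cylinder $S^{n-k}\times\R^k$ with $H=1$. On this cylinder $|B|^2=\frac k{n(n-k)}$, and $B_1=-\frac1n\Id$ on the flat directions. If $k\ge i$, we evaluate $P_u$ on a flat vector or a flat two-plane. For $i=1$ and $i=2$ respectively, this gives
\[
 \gamma_*\ge\frac1{n(n-1)}+\frac1n=c_1,\qquad \gamma_*\ge\frac2{n(n-2)}+\frac{2m}n=c_2,
\]
a contradiction. Hence $k<i$. If $k=0$, then $\gamma_*=0$. If $i=2$ and $k=1$, then $B_1$ has eigenvalues $\frac1{n(n-1)}(1-n,1,\dots,1)$. The maximum of $P_u$ is attained at $e_1\wedge e_2$ and equals $mn/(n-1)^2$.
\end{proof}

\section{Round extinction for the first cone}

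\begin{proof}[Proof of Theorem~\ref{thm:A}\textup{(iii)}]
Take any blow-up. By Proposition~\ref{prop:pinching} and Corollary~\ref{cor:rigid}, $N$ is locally a round sphere with $H=1$. It is complete, and hence compact. For large $j$, the embeddings which define the convergence are therefore defined on all of $N$. They are onto, since $M$ is connected. Thus $|A|^2/H^2\to\frac1n$ uniformly on $M\times\{t_j\}$, and \ref{R:AB} applies to $F(\cdot,t_j)$ for large $j$.
\end{proof}

\section{Canonical neighborhoods for the second cone}

In this section $i=2$, and $\lambda_1\le\dots\le\lambda_n$ denote the eigenvalues of $h$.

\subsection{Reduction of codimension}

\begin{lemma}\label{lem:local}
Every blow-up satisfies
\[
 |B|^2\le\frac{n\,H^2}{(n-1)(6n-8)}<\frac{H^2}{4n},\qquad 0\le h\le\frac{2H}n\Id .
\]
If $\lambda_1=0$ at some point of $N$, then $N$ is an embedded round cylinder $S^{n-1}\times\R$.
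\end{lemma}

\begin{proof}
Recall that $f=|B|^2+\mu$ and $(n-1)/m=4n-2$. By \eqref{eq:row} and Proposition~\ref{prop:pinching}, every unit vector $e$ satisfies
\[
 (5n-4)|B|^2+n(n-4)\sum_\alpha|B_\alpha e|^2\le\frac{n-1}mf\le\frac{n-1}m\gamma_*H^2\le\frac n{n-1}H^2 .
\]
Averaging over an orthonormal basis gives the first estimate. Since $B_1$ is traceless, $|B|^2\ge\frac n{n-1}|B_1e|^2$, so the left side is at least $\frac{n^3}{n-1}|B_1e|^2$. Hence $\|B_1\|\le H/n$, which is the second estimate.

If $\lambda_1=0$ at a point, then equality holds throughout, so $f=\gamma_*H^2>0$ there. By Corollary~\ref{cor:rigid} and the proof of Proposition~\ref{prop:pinching}, $N$ maps into $S^{n-1}\times\R$ by a local isometry. This map is an isometry, because $H$ is constant, $\widetilde g$ is complete, and the cylinder is simply connected.
\end{proof}

\begin{lemma}\label{lem:planar}
The time-zero slice of every blow-up lies in an affine $(n+1)$-plane.
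\end{lemma}

\begin{proof}
Put $G=\frac1{4n}H^2-|B|^2$ and $\beta=\limsup_{H\to\infty}|\hA|^2/G$. By Lemma~\ref{lem:local}, $G$ is comparable to $H^2$ at high curvature, so $\beta$ is finite. Suppose that $\beta>0$. By \ref{B:sup}, there is a blow-up on which $\beta G-|\hA|^2\ge0$, with equality at the base point. We compute at that point, writing $a=|B_1|^2$ and $b=|\hA|^2$. There $H=1$ and $b=\beta G>0$, so $\beta\ge4nb$. We have $R\le a^2+4ab+2b^2$ by \eqref{eq:pair}. Hence \eqref{eq:Q} and \eqref{eq:kato} give
\begin{equation}\label{eq:G}
 \tfrac12\square G\ge\tfrac56|\nabla B|^2+|h|^2G+b\bigl(\tfrac1n-3a-2b\bigr)\ge\tfrac56|\nabla B|^2+|h|^2G .
\end{equation}

Next, regard $|\hA|^2=|A|^2-|\ip A\nu|^2$ as a function of $A$. Write a variation as $Z=Z'\otimes\nu+Z''$, with $Z''\perp\nu$. Put $z=\tr Z'$, $\zeta=\tr Z''$, and $Y=Z''-h\otimes\zeta$. The principal normal of $A+\epsilon Z$ is $\nu+\epsilon\zeta-\epsilon^2(z\zeta+\frac12|\zeta|^2\nu)+O(\epsilon^3)$. The value of $|\hA|^2$ at $A+\epsilon Z$ is therefore
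\[
 b+2\epsilon\ip\hA Y+\epsilon^2\bigl(|Y|^2-|\hA_\zeta|^2-2\ip{Z'-zh}{\hA_\zeta}\bigr)+O(\epsilon^3),\qquad \hA_\zeta=\ip\hA\zeta .
\]
For $Z=\Q(A)$, \eqref{eq:Q} and \eqref{eq:pair} give $\ip\hA Y=\ip\hA{\Q(B)}-\sum_{\alpha>1}\sigma_{1\alpha}^2\le2b|B|^2$. Let a subscript $j$ refer to $Z=\nabla_jA$. By the chain rule,
\[
 \tfrac12\square|\hA|^2\le2b|B|^2+\sum_j\bigl(|\hA_{\zeta_j}|^2+2\ip{Z_j'-z_jh}{\hA_{\zeta_j}}-|Y_j|^2\bigr).
\]
Write $|\zeta|^2=\sum_j|\zeta_j|^2$. The Codazzi equation gives
\begin{equation}\label{eq:codazzi}
 \sum_jY_j(e_j,e_k)=\zeta_k-\sum_jh_{jk}\zeta_j .
\end{equation}
By Cauchy--Schwarz, the squared norm of the left side is at most
\[
 \frac{n+1}2\Bigl(|Y_k(e_k,e_k)|^2+2\sum_{j\ne k}|Y_j(e_j,e_k)|^2\Bigr).
\]
Summing over $k$ and using $h\le\frac2n\Id$, we find that
\[
 \sum_j|Y_j|^2\ge\frac2{n+1}\Bigl(1-\frac2n\Bigr)^2|\zeta|^2\ge\frac1n|\zeta|^2 .
\]
Moreover, $Z_j'-z_jh=(Z_j')^\circ-z_jB_1$. By \eqref{eq:kato} and $a\le\frac1{4n}$,
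\[
 \sum_j|Z'_j-z_jh|^2\le(1+6^{-1/2})^2|\nabla B|^2\le2|\nabla B|^2,\qquad |\zeta|^2\le\frac{2n}3|\nabla B|^2 .
\]
Consequently,
\[
 \tfrac12\square|\hA|^2\le2b|B|^2+b|\zeta|^2+2\sqrt{2b}\,|\nabla B||\zeta|-\tfrac1n|\zeta|^2\le2b|B|^2+\tfrac83nb|\nabla B|^2 .
\]
We combine this with \eqref{eq:G}, and use $\beta\ge4nb$ and $|h|^2\ge\frac1n>2|B|^2$. The result is
\[
 0\ge\tfrac12\square(\beta G-|\hA|^2)\ge\bigl(\tfrac56\beta-\tfrac83nb\bigr)|\nabla B|^2+b\bigl(|h|^2-2|B|^2\bigr)>0,
\]
a contradiction. Thus $\hA=0$ on every blow-up.

Finally, normalize $H=1$ at any given point. Then $\zeta_j=\nabla_j^\perp\nu$, and $Y_j$ is the part of $\nabla_j\hA$ orthogonal to $\nu$, which is zero. So \eqref{eq:codazzi} gives $\nabla^\perp\nu=0$, and the lemma follows.
\end{proof}

\subsection{Global convexity}

\begin{proposition}\label{prop:convex}
There is $\alpha>0$ such that the time-zero slice $N\to\R^{n+1}$ of every blow-up has the following properties.
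\begin{enumerate}[label=(\roman*)]
\item $N$ is complete, has bounded curvature, and is embedded as the boundary of a closed convex set $K$.
\item There is no vector $v$ with $\inf_N\ip\nu v>0$.
\item At each $x\in N$, a ball of radius $\alpha/H(x)$ contained in $K$ is tangent to $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first prove (i) and (ii). If $N$ is a cylinder, both are clear. Otherwise $h>0$ by Lemma~\ref{lem:local}, and if $N$ is compact, both follow from \ref{R:convex}. Assume therefore that $h>0$ and that $N$ is noncompact.

Denote the immersion again by $F$, so that $F(p)=0$. Put $e=\nu(p)$, and let $z=\ip\cdot e$ be the height, on $\R^{n+1}$ and on $N$. It has a nondegenerate local minimum at $p$. Let $U_s$ be the component of $\{z<s\}\subset N$ containing $p$, and set
\[
 s_*=\sup\{s:\ \overline{U_s}\text{ is compact}\}\in(0,\infty],\qquad U=\bigcup_{s<s_*}U_s .
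\]

\emph{Step 1: $U$ is a convex cap.} Let $s<s_*$. The projective map $\Pi(y)=y/(s-z(y))$ takes $\{z<s\}$ onto $\{z>-1\}$. It preserves segments and the definiteness of second fundamental forms. Since $z=s$ on $\partial U_s$, the immersion $\Pi\circ F|_{U_s}$ is proper, and hence complete. By \ref{R:convex}, it bounds a convex set, which lies above its tangent plane $\{z=0\}$. Now apply $\Pi^{-1}$ and let $s\uparrow s_*$. We find that $F$ embeds $U$ as $\partial K\cap\{z<s_*\}$, where $K$ is the convex hull of $F(U)$.

For $0<s<s_*$, the level set $\Sigma_s=U\cap\{z=s\}$ is nonempty, because $N$ is connected and noncompact. It bounds a compact section of $K$, so it is connected. Its width $\ell(s)$ in a fixed horizontal direction is a positive concave function of $s$. Also, $p$ is the only critical point of $z$ in $U$. Every other point of $U$ is therefore reached by a gradient line of $z$ issuing from $p$.

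Let $\vartheta$ be the angle between $\nu$ and $e$. Then $|\nabla z|=\sin\vartheta$ and $\nabla\cos\vartheta=-h(\nabla z)$. Hence $\vartheta'\ge\lambda_1$ along a unit-speed gradient line. It follows that $\vartheta$ is bounded away from zero on $U$ outside any neighborhood of $p$. It also follows that
\begin{equation}\label{eq:turn}
 \int\frac{\lambda_1}H\,d\widetilde s\le\pi
\end{equation}
along each gradient line, where $\widetilde s$ denotes arclength for $\widetilde g$.

\emph{Step 2: $H$ is bounded on $U$.} Suppose that $x_k\in U$ and $H(x_k)\to\infty$. On the gradient line from $p$ to $x_k$, consider the final arc on which $H\ge H(x_k)^{1/2}$. Its $\widetilde g$-length tends to infinity, because $\log H$ is Lipschitz for $\widetilde g$. By \eqref{eq:turn}, we may move $x_k$ along this arc so that also $\lambda_1/H\to0$ at $x_k$. By \ref{B:closed} and Lemma~\ref{lem:local}, a subsequence of the rescalings of $N$ about $x_k$ converges to a round cylinder.

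Cut this neck by the hyperplane through $F(x_k)$ perpendicular to the axis of the cylinder. For large $k$, the section is a strictly convex sphere, so the sublevel sets of $z$ on it are connected. Its lowest point thus lies in $U$, and we replace $x_k$ by this point. If the axis were horizontal, we would now have $\vartheta(x_k)\to0$, contrary to Step~1. The horizontal sections of the cylinder are therefore compact, and they are translates of each other.

Put $s_k=z(x_k)$ and $r_k=1/H(x_k)$. The $x_k$ leave every compact set, so $s_k\to s_*$. The part of the neck with $s_k-r_k\le z\le s_k$ is connected and contains $x_k$, so it lies in $U$. Its two boundary spheres must be $\Sigma_{s_k-r_k}$ and $\Sigma_{s_k}$. Hence
\[
 \ell(s_k)\to0,\qquad \frac{\ell(s_k-r_k)-\ell(s_k)}{r_k}\to0 .
\]
If $s_*=\infty$, the positive concave function $\ell$ is nondecreasing, a contradiction. If $s_*<\infty$, concavity gives, for fixed $s\in(0,s_*)$,
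\[
 \ell(s)\le\ell(s_k)+(s_k-s)\frac{\ell(s_k-r_k)-\ell(s_k)}{r_k}\to0,
\]
again a contradiction.

\emph{Step 3: $s_*=\infty$.} Suppose not. For $0<s<s_*$, convexity gives $\frac s{s_*}K\subset K\cap\{z<s\}$, so $K$ is bounded. Each point of $U$ is joined to $p$ in $U$ by a plane convex arc of length at most $\pi\operatorname{diam}K$. By Step~2, $U$ is bounded for the complete metric $\widetilde g$. So $\overline U$ is compact, and $z=s_*$ on $\partial U$.

If $z$ has no critical point on $\partial U$, its gradient flow shows that $\overline{U_s}$ is compact for some $s>s_*$. This contradicts the definition of $s_*$. If $x\in\partial U$ is a critical point, it is a nondegenerate local maximum, since $h>0$. For $s$ near $s_*$, the connected set $\Sigma_s$ is then a small sphere about $x$. Thus $U\cup\{x\}$ is compact and open in $N$, which is also impossible.

Since $U_s$ contains the ball $B_g(p,s)$, we conclude that $N=U$ and that $N$ is complete. This proves (i). As $N$ is noncompact, the gradient lines have unbounded $\widetilde g$-length, so $\inf_N\lambda_1/H=0$ by \eqref{eq:turn}. An inequality $\ip\nu v\ge\delta>0$ would therefore pass to a round cylinder, where it is false. This proves (ii).

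For (iii), rescale so that $H(x)=1$, and note that $\frac1n\le\lambda_n\le\frac2n$ at $x$. By Proposition~\ref{prop:derivatives}, there is a uniform $r\in(0,1)$ such that $N$ is, near $x$, the graph of a function $\psi$ on the ball $\{|\xi|\le r\}\subset T_xN$, with
\[
 0\le\psi(\xi)\le|\xi|^2,\qquad \psi(\pm re_n)\ge\frac{r^2}{4n}=:4\alpha .
\]
Here $e_n$ is a unit eigenvector for $\lambda_n$. By convexity, $K$ contains $(0,4\alpha)$, and hence the midpoint between this point and each point of the graph. It therefore contains $\{(\xi,\eta):|\xi|^2\le\eta\le2\alpha\}$. This set contains the ball of radius $\alpha$ about $(0,\alpha)$.
\end{proof}

\subsection{Ancient limits}

\begin{proposition}\label{prop:ancient}
If $H(p_j,t_j)\to\infty$, then a subsequence of the flows \eqref{eq:rescale} converges smoothly, in the pointed sense, to an ancient model solution on $N\times(-\infty,0]$.
\end{proposition}

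\begin{proof}
Pass to a blow-up. By Proposition~\ref{prop:convex}(i) and \eqref{eq:domain}, it is defined on $N\times[-\theta(\sup_NH(\cdot,0))^{-2},0]$, with bounded curvature. Each slice is complete, and is also complete for $H^2g$, since $H^{-1}$ is Lipschitz. Each slice is therefore, up to scaling and translation, the time-zero slice of a blow-up. We repeat the argument at the earliest slice and continue in this way. A diagonal subsequence then converges on $N\times(t_*,0]$, where either $t_*=-\infty$ or $H$ is unbounded.

The $(n+1)$-plane containing a slice is spanned by $n+2$ points of the slice whose velocities are parallel to it. So this plane is independent of $t$. In it, the slices bound convex sets $K_t$ which decrease in $t$.

Suppose that $t_*>-\infty$, and put $\delta=\alpha/\sup_NH(\cdot,0)$. Let $y\in\partial K_t$, and let $y_0$ be the nearest point of $K_0$. By Proposition~\ref{prop:convex}(iii), there is a ball $B_\delta(o)\subset K_0$ tangent to $\partial K_0$ at $y_0$. The ray from $o$ through $y$ leaves $K_0$ at $y_0$.

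For any $y'\in K_{t'}$, the convex set $K_{t'}$ contains the ball of radius $\delta/2$ about $\frac12(o+y')$. By comparison with a shrinking sphere, this center remains in $K_{t''}$ for $t'\le t''\le\min\{t'+\frac{\delta^2}{9n},0\}$. Applying this $l=\lceil9n|t_*|/\delta^2\rceil$ times gives $o+2^{-l}(y-o)\in K_0$. Hence
\[
 |y-o|\le2^l\delta,
\]
where $l$ is independent of $y$ and $t$.

Now choose points $y_k\in\partial K_{\tau_k}$ at which $H\to\infty$, and let $o_k$ be the corresponding centers. We may assume that $o_k-y_k\to v$. Since $B_\delta(o_k)\subset K_{\tau_k}$, we have $\ip{o_k-y}{\nu(y)}\ge\delta$ for all $y\in\partial K_{\tau_k}$. Rescaling about $y_k$ and using \ref{B:closed}, we obtain a blow-up on whose time-zero slice $\ip\nu v\ge\delta$. This contradicts Proposition~\ref{prop:convex}(ii). Thus $t_*=-\infty$.

The limit is complete, connected, and nonflat. It is noncollapsed by convexity and Proposition~\ref{prop:convex}(iii). If it were not uniformly two-convex, \ref{B:closed} would give a blow-up with $\lambda_1=\lambda_2=0$ at the base point, contrary to Lemma~\ref{lem:local}.
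\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\textup{(iii)}]
Suppose that the claim fails for some $\varepsilon_0$ and $K_0$. Then there are points $(p_j,t_j)$ with $H(p_j,t_j)\to\infty$ whose parabolic neighborhoods are not $\varepsilon_0$-close to any ancient model solution. By Proposition~\ref{prop:ancient}, a subsequence of the rescaled flows converges to such a model. The convergence is smooth on the compact set $\overline B_{g(0)}(p,K_0+1)\times[-K_0-1,0]$, whose image contains the rescaled parabolic neighborhood for large $j$. This is a contradiction.
\end{proof}

\end{document}
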